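# Minimal models with small coefficients for $n$-coverings of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cremona, Fisher and Stoll proved that an everywhere locally soluble $2$-, $3$- or $4$-covering of an elliptic curve has an integral model with the minimal discriminant. We show that for every $n\ge2$, over every number field of class number prime to $n$, a non-trivial such $n$-covering has a model of this kind of size $O(H^2)$, where $H$ is the naive height. Over $\mathbb Q$ the exponent $2$ is best possible for every even $n$. It falls to $1+2/m$ for classes of order $m\ge2$ in the Tate–Shafarevich group. We also obtain minimal models defined by quadrics with coefficients $O(H^{12/n})$.

## 1. Introduction

Let $K$ be a number field, $E/K$ an elliptic curve and $n\ge2$. An element of the $n$-Selmer group is an everywhere locally soluble $n$-covering $\pi:C\to E$. The curve $C$ carries a $K$-rational divisor $D$ of degree $n$ with $\pi(Q)=[nQ-D]$. The covering is trivial exactly when $D\sim nQ$ for some $Q\in C(K)$. Each basis of $\mathcal L(D)$ gives equations for $C$, and one would like these to have small integral coefficients.

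For $n=2,3,4$ and $K$ of class number one, [CFS, Theorem 1.1] provides an integral model with the discriminant of a global minimal equation for $E$. That theorem does not bound the coefficients. We prove a version which does, in all degrees.

Fix an integral Weierstrass equation for $E$, for instance a global minimal one, with invariants $c_4,c_6,\Delta$ and differential $\omega$. Put
$$H=\max_{v\mid\infty}\max\big(|c_4|_v^{1/4},|c_6|_v^{1/6}\big)\ge1 .$$
Models of degree $n$ and their *size* are defined in Section 2. For a ternary cubic the size is comparable to the largest coefficient. In higher degree it is the largest coefficient of the $\Omega$-matrix of [Fi4].

**Theorem 1.1.** *Let $n\ge2$ and let $K$ have class number prime to $n$. Every non-trivial everywhere locally soluble $n$-covering of $E$ has an integral model with invariants $c_4,c_6,\Delta$ such that its size, and the coefficients of its equations, are $O(H^2)$.*

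*If $K=\mathbb Q$ and $n$ is even, there are infinitely many such coverings, with $H\to\infty$, all of whose minimal models have size $\gg H^2$.*

Implied constants depend only on $n$ and $K$.

The reduction theory of [CFS, §6] uses a single canonical inner product on $\mathcal L(D)$. We instead attach an inner product to each short arc of $C(K_v)$. Shortening the arc costs a controlled amount in size, and can be used to even out the successive minima of the lattice of integral sections.

Section 3 states the results in full, compares them with earlier work, and constructs this lattice. Section 4 proves the geometric statement that limits how uneven the minima can be. The upper bounds are proved in Section 5 and the lower bounds in Section 6.

## 2. Genus one models

**Definition 2.1.** Let $R$ be a Noetherian ring. A *model of degree $2$* over $R$ is a curve $\mathcal C:y^2+\alpha y=\beta$, where $\alpha,\beta\in R[x_1,x_2]$ are forms of degrees $2$ and $4$, with the differential $\omega=(x_1dx_2-x_2dx_1)/(2y+\alpha)$.

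A *model of degree $n\ge3$* is an $R$-flat closed subscheme $\mathcal C\subset\mathbb P^{n-1}_R$, whose fibres are arithmetically Gorenstein curves of degree $n$ spanning $\mathbb P^{n-1}$, together with a generator $\omega$ of its relative dualising sheaf.

If the generic fibre is smooth, the *invariants* of the model are those of a Weierstrass equation for the Jacobian with differential $\omega$.

For $n\ge4$ the ideal of $\mathcal C$ is generated by its module of quadrics $I$, which is locally free of rank $N=n(n-3)/2$.

Suppose $n=3$ or $4$ and $R$ is Dedekind. By adjunction, $\omega$ trivialises the determinant of the module of equations. So the model is given by a cubic, or a pair of quadrics, whose residue differential is $\omega$. Its invariants are the classical ones [Fi1, Proposition 5.23]. Conversely, a minimal model in the sense of [CFS] satisfies Definition 2.1, since a fibre of dimension greater than one would allow the discriminant to be lowered.

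**Lemma 2.2.** *Let $Y$ be a connected reduced projective curve over an algebraically closed field, with trivial dualising sheaf. Let $D$ be an effective divisor of degree $n\ge3$ on its smooth locus, meeting every component. Then $|D|$ embeds $Y$ in $\mathbb P^{n-1}$ as an arithmetically Gorenstein curve.*

*Proof.* By duality $H^1(\mathcal O(D'))=0$ for each non-zero effective Cartier divisor $D'$. Hence $|D|$ has no base points, and $h^0(jD)=jn$ for $j\ge1$. The section ring is Cohen–Macaulay and isomorphic to its canonical module. Its quotient by a base point free pencil is therefore Gorenstein with Hilbert function $(1,n-2,1)$, and so is generated in degree one. ∎

Now let $(C,\omega,[D])$ be a smooth genus one curve with a non-zero regular differential and a divisor class of degree $n$, over a field of characteristic zero. Write $V=\mathcal L(D)$ and $f'=df/\omega$.

There is a unique antisymmetric rational function $S_D$ on $C\times C$ such that, for generic $Q$, the form $S_D(\cdot,Q)\omega$ has simple poles with residue divisor $(\deg D)Q-D$. Uniqueness is clear. If $u$ is a function of degree $2$ with polar divisor $D_0$, then
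$$S_{D_0}(P,Q)=\frac{u'(P)+u'(Q)}{u(P)-u(Q)}.\tag{2.1}$$
Existence follows by taking $D_0$ to be twice a geometric point and using linearity in $D$.

For $f,g\in V$ put $\phi(P,Q)=f(P)g(Q)-f(Q)g(P)$ and
$$\{f,g\}=S_D\,\phi-(\partial_P-\partial_Q)\phi.\tag{2.2}$$
This function is symmetric and is regular along the diagonal. The excess poles of its two terms along $D$ cancel, so $\{f,g\}\in V\otimes V$. The construction is compatible with replacing $D$ by $D+\operatorname{div}h$, since this adds $(h'/h)(Q)-(h'/h)(P)$ to $S_D$. On the diagonal, $\{f,g\}$ restricts to $(n-2)(f'g-fg')$.

**Definition 2.3.** Let $x_1,\dots,x_n$ be a basis of $V$. If $n\ge3$, write
$$\{x_i,x_j\}=\sum_{k,l}\Omega_{ij}^{kl}\,x_k\otimes x_l .$$
The *size* of the basis, or of the corresponding model, is $\max|\Omega_{ij}^{kl}|$. If $n=2$, write
$$(x_1x_2'-x_1'x_2)^2=F(x_1,x_2)=\sum_jF_jx_1^{4-j}x_2^j,$$
so that $F=\alpha^2+4\beta$. The size is then $\max|F_j|^{1/2}$.

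Over a number field we take the maximum over the infinite places. We write $\|q\|$ for the largest coefficient of a form $q$, in the same sense.

Up to normalisation, (2.2) is the Poisson bracket of Feigin and Odesskii [FO] and the $\Omega$-matrix of Fisher [Fi4]. Fisher expresses $c_4$ and $c_6$ as forms of degrees $4$ and $6$ in $\Omega$. Thus every model with these invariants has size $\gg H$.

Three properties of the size are immediate.

* A change of basis from a fixed compact subset of $\mathrm{GL}_n$ alters it by a bounded factor.
* Replacing $\omega$ by $T\omega$ divides it by $|T|$.
* Replacing each $x_i$ by $x_i/\lambda_i$ has the effect

$$\Omega_{ij}^{kl}\mapsto\frac{\lambda_k\lambda_l}{\lambda_i\lambda_j}\,\Omega_{ij}^{kl},\qquad F_j\mapsto(\lambda_2/\lambda_1)^{j-2}F_j.\tag{2.3}$$

**Lemma 2.4.** *A non-singular ternary cubic $G$ has size $\asymp\|G\|$. A non-singular quadric intersection $(q_1,q_2)$ has size $\ll\|q_1\|\|q_2\|$.*

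*Proof.* Regard $\{x_i,x_j\}$ as a quadratic form. On $C$ it agrees with $\pm\partial G/\partial x_k$, respectively $\pm2\,\partial(q_1,q_2)/\partial(x_k,x_l)$, where $k$, respectively $k,l$, are the remaining indices. For $n=3$ the two forms are therefore equal.

For $n=4$ their difference lies in $\langle q_1,q_2\rangle$. By covariance we may assume that $q_1,q_2$ are diagonal. The substitution $x_k\mapsto-x_k$ fixes $q_1,q_2$ and negates $\omega$. It therefore both fixes and negates the difference, which must be zero. ∎

## 3. Minimisation theorems

### 3.1. Statement of results

Let $K$ have class number prime to $n$, and let $C$ be an everywhere locally soluble $n$-covering of $E$. Put
$$\theta=\begin{cases}1+2/m&\text{if $C$ has order $m\ge2$ in the Tate–Shafarevich group,}\\ 2&\text{if $C(K)\ne\emptyset$ and the covering is non-trivial,}\\ 2+2/n&\text{if the covering is trivial.}\end{cases}$$

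**Theorem 3.1.** *The covering has a model over $\mathcal O_K$ with invariants $c_4,c_6,\Delta$ and size $O(H^\theta)$, with the following further properties.*

1. *If $n=2$ or $3$, its equation has coefficients $O(H^\theta)$.*
2. *If $n\ge4$, then $I$ has a basis $q_1,\dots,q_N$ with $\|q_i\|\ll H^\theta$. If $K$ has class number one, we may also arrange that $\prod\|q_i\|\ll H^{\theta(n-3)}$.*
3. *If $n\ge4$, then after a further change of coordinates in $\mathrm{GL}_n(\mathcal O_K)$, which may increase the size, $I$ has a basis with $\|q_i\|\ll H^{6\theta/n}$.*

**Theorem 3.2.** *Let $n\ge2$. There are infinitely many $E/\mathbb Q$, given by minimal equations, each with a non-trivial soluble $n$-covering $C$, such that the following hold for all models over $\mathbb Z$ of discriminant $\Delta$.*

1. *Models of $C$ have size $\gg H^2$ if $n$ is even, and size $\gg H^{2-2/(n^2-n+2)}$ if $n$ is odd.*
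2. *Models of the trivial covering have size $\gg H^{2n^2/(n^2-n+2)}$.*
3. *If $n\ge4$, every basis of the quadrics of a model of $C$ has $\max\|q_i\|\gg H^{2/n}$.*

These results imply Theorem 1.1. The exponent in Theorem 3.2(2) exceeds $2$ for $n\ge3$, so the trivial covering had to be excluded. By Lemma 2.4, the bound $\|q_1\|\|q_2\|\ll H^2$ for non-trivial $4$-coverings over $\mathbb Q$ is optimal.

For odd $n$ we determine the best exponent only to within $2/(n^2-n+2)$. We do not claim that $1+2/m$ is optimal, although it cannot be lowered below $1$. The exponent in Theorem 3.1(3) is optimal up to a constant factor.

Minimisation was extended to $n=5$ by Fisher [Fi3], and to all odd $n$ over $\mathbb Q$ by Radičević [Ra]. The closest earlier result on coefficients is due to Fisher [Fi2], for $K=\mathbb Q$ and $n=2,3,4$. His exponents compare with ours as follows.

| Covering ($n=2,3,4$) | [Fi2] | Theorem 3.1 |
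|---|---|---|
| arbitrary | $6,\ 6,\ 6$ | $3,\ 8/3,\ 5/2$ |
| non-trivial | $4,\ 4,\ 4$ | $2,\ 2,\ 2$ |
| of order $n$ in the Tate–Shafarevich group | $4,\ 3,\ 2$ | $2,\ 5/3,\ 3/2$ |

For non-trivial $2$-coverings the gain comes from the cross term $\alpha$. We know of no earlier bounds of this kind for general $n$.

The combination of minimisation with successive minima is taken from [Fi2]. Lattices adapted to short arcs of a curve were used by Elkies [El] to find rational points near curves. We choose the arc by Margulis's non-divergence argument, as developed in [KM].

### 3.2. Existence of minimal models

For $a=(a_1,a_2,a_3,a_4)$ consider the curve
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x$$
with the point $P_0=(0,0)$. As in [CFS, Lemma 3.12], the function $u=(y+a_1x+a_3)/x$ presents it as the double cover of $\mathbb P^1$
$$\mathcal C_a:\quad x^2-(u^2-a_1u-a_2)x+a_3u+a_4=0.$$
The differential $\omega=du/(2x-u^2+a_1u+a_2)$ generates the dualising sheaf of $\mathcal C_a$ over $\mathbb Z[a]$.

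Above $u=\infty$ the cover is étale, with sections $O$ and $P_0$. So all fibres are reduced and connected, and $D=(n-1)O+P_0$ meets each of their components. Put
$$e_{2i}=x^i,\qquad e_{2i+1}=ux^i.$$
On every fibre $e_j$ has a pole of exact order $j$ at $O$, and only $e_1$ has a pole at $P_0$. By Lemma 2.2, the basis $e_0,\dots,e_{n-1}$ defines a model $\Phi_a$ of degree $n$ over $\mathbb Z[a]$. For $n=2$ this is $\mathcal C_a$ itself.

The construction is weighted homogeneous:
$$\text{the basis }(e_j/T^j)\text{ with the differential }T\omega\text{ gives the model }\Phi_{(a_i/T^i)}.\tag{3.1}$$

**Lemma 3.3.** *For $n\ge3$, the coefficients of $2\Omega$ for $\Phi_a$ lie in $\mathbb Z[a]$.*

*Proof.* Comparing residues gives
$$2S_D=nS_{O+P_0}+(n-2)\big(u(P)-u(Q)\big).$$
Localise $\mathbb Z[a]$ at a prime of height one. The function $u$ is non-constant on each component of the special fibre. So by (2.1) and (2.2), $2\{e_i,e_j\}$ is regular at the generic points of the special fibre of $\mathcal C_a\times\mathcal C_a$. That fibre is reduced, and the $e_k\otimes e_l$ are linearly independent on it. The coefficients are therefore integral. ∎

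**Proposition 3.4.** *The covering $C$ has a model over $\mathcal O_K$ with differential $\omega$, for which $2\Omega$ is integral if $n\ge3$.*

*Proof.* At a finite place $v$, solubility identifies $(C,\omega,[D])$ with $(E,\omega,[(n-1)O+P_0])$ for some $P_0\in E(K_v)$. For $n=2$ a local model is given by [CFS, Theorem 3.8].

Let $n\ge3$. If $P_0$ has integral coordinates, move it to $(0,0)$ and use $\Phi_a$. Otherwise $P_0$ reduces to $O$, and we apply Lemma 2.2 to the Weierstrass model. The proof of Lemma 3.3 still works: (2.1) with $u=x$ deals with $2S_O$, and $2S_{P_0}$ is its translate by a section of the smooth locus.

A fixed basis of $V$ already gives a suitable model at almost all $v$. So there is an $\mathcal O_K$-lattice $M\subset V$ whose completions are spanned by the coordinates of suitable local models. Multiplying $M$ by an ideal $\mathfrak a$ leaves these models unchanged and multiplies the Steinitz class by $\mathfrak a^n$. We may therefore take $M$ to be free.

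A basis of $M$ gives the required model. For $n\ge3$ it is the closure of $C$ in $\mathbb P^{n-1}_{\mathcal O_K}$. For $n=2$, the Chinese remainder theorem gives $\alpha$ with $F\equiv\alpha^2\pmod4$. ∎

**Remark 3.5.** The class number hypothesis serves only to make $M$ free. For arbitrary $K$, Sections 5.1–5.3 give the same bound on the size for a model in $\mathbb P(M)$, using coordinates in which $M$ is one of finitely many lattices in $K^n$.

## 4. Admissible weights

Let $(C,\omega,[D])$ be defined over a field $L$ of characteristic zero, and let $f_1,\dots,f_n$ be a basis of $V$.

**Definition 4.1.** Real numbers $w_1\le\dots\le w_n$ are *admissible* if $w_k+w_l\le w_i+w_j+1$ whenever $\Omega_{ij}^{kl}\ne0$. For $n=2$ the condition is that $(j-2)(w_2-w_1)\le2$ whenever $F_j\ne0$.

**Theorem 4.2.** *Admissible weights have the following properties.*

1. *$w_2-w_1\le2$, and $w_{k+1}-w_k\le1$ for $k\ge2$.*
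2. *If $w_2-w_1>1$, then $D\sim nR$ for some $R\in C(L)$.*
3. *If $m\ge2$ divides the degree of every $L$-rational divisor on $C$, then $w_n-w_1\le n/m$.*

We need a lemma.

**Lemma 4.3.** *If $n\ge3$ and $f,g$ span a base point free pencil, then the image of $\{f,g\}$ in $(V/\langle f,g\rangle)^{\otimes2}$ is non-degenerate.*

*Proof.* Work over $\overline L$. We may assume that $f=1$, and that $g$ has polar divisor $D$ and distinct zeros $P_1,\dots,P_n$. Then
$$\{1,g\}(P,Q)=S_D(P,Q)\big(g(Q)-g(P)\big)+g'(P)+g'(Q).\tag{4.1}$$
Suppose $\xi\in V^*$ kills $1$ and $g$, and that $(1\otimes\xi)\{1,g\}\in\langle1,g\rangle$. This last function takes the same value at every $P_i$. Hence $\xi$ kills
$$\big(S_D(P_i,\cdot)-S_D(P_1,\cdot)\big)\,g\qquad(2\le i\le n).$$
The factor in brackets has simple poles at $P_1$ and $P_i$, and no others. These factors, together with $1$, span $\mathcal L(P_1+\dots+P_n)=g^{-1}V$. So $\xi=0$. ∎

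*Proof of Theorem 4.2.* First let $n=2$. If $w_2-w_1>1$ then $F_4=0$, so there is a rational ramification point. If $w_2-w_1>2$ then also $F_3=0$, contradicting smoothness. All three statements follow.

Now let $n\ge3$. For $s\ge w_2$ put $V_s=\langle f_i:w_i\le s\rangle$, and let $Z_s$ be its base divisor. We make two claims.

**(A)** *If $Z_s\ne0$, then $Z_{s+1}<Z_s$.*

Let $R$ be a geometric point of multiplicity $e\ge1$ in $Z_s$, and move $D$ away from $R$. Choose $g\in V_s$, independent of $f_1$, with $\min(\operatorname{ord}_Rf_1,\operatorname{ord}_Rg)=e$. For general $Q$, the function $\phi(\cdot,Q)$ in (2.2) has order exactly $e$ at $R$. So $\{f_1,g\}(\cdot,Q)$ has order exactly $e-1$. By admissibility it lies in $V_{s+1}\otimes\overline L$.

**(B)** *If $Z_s=0$, then $w_n\le\max(s,\ s+1+w_1-w_2)$.*

Choose $g\in V_s$ so that $\langle f_1,g\rangle$ has no base points. A term $f_k\otimes f_l$ of $\{f_1,g\}$ with $k,l\ge2$ has $w_k,w_l\le s+1+w_1-w_2$. By Lemma 4.3, these $f_k$ together with $f_1$ and $g$ span $V$.

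Suppose $w_{k+1}>w_k+1$ for some $k\ge2$, and take $s=w_k$. Then $V_{s+1}=V_s$, so $Z_s=0$ by (A), and (B) gives a contradiction. This proves the second half of (1).

Next take $f_1=1$, so that $D$ is effective. Suppose that $g=f_j$, with $j\ge2$, satisfies $w_1+w_j+1<2w_2$. Then $\{1,g\}\in1\otimes V+V\otimes1$. By (4.1), which holds for every $g\in V$, there is a function $h$ with
$$S_D(P,Q)\big(g(P)-g(Q)\big)=h(P)+h(Q).$$
Restricting to the diagonal gives $2h=ng'$. Hence $g'(P)+g'(Q)=0$ for distinct points $P,Q$ of a general fibre of $g$. Such a fibre cannot contain three points, so $g$ has degree $2$. By (2.1), its polar divisor is $D_0=\frac2nD$.

If $w_2-w_1>2$, this applies to both $f_2$ and $f_3$, because $w_3\le w_2+1$. Then $\mathcal L(D_0)$ has dimension at least $3$, which is impossible. This proves (1).

If $w_2-w_1>1$, it applies to $u=f_2$. For (2) we must rule out $D_0=R+R_1$ with $R\ne R_1$. In that case $R$ has multiplicity $e=n/2\ge2$ in $D$. Let $z$ be the formal parameter at $R$ with $dz=\omega$, and write $u=b_{-1}z^{-1}+b_0+\cdots$. By (2.1),
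$$S_D(z,Q)=-\frac ez+\frac{e\,(b_0-u(Q))}{b_{-1}}+O(z).$$
Let $j$ be least such that $f_j$ has a pole of order $e$ at $R$. By (4.1) and the expansion above, the coefficient of $z^{-e}$ in $\{1,f_j\}(z,Q)$ is a non-constant function of $Q$. However, only terms $f_k\otimes f_l$ with $k\ge j$ contribute to this coefficient, and for these admissibility forces $l=1$. This contradiction proves (2).

In case (3), each $\deg Z_s$ is divisible by $m$, and $\deg Z_{w_2}<n$. By (A), $Z_s=0$ for $s=w_2+n/m-1$. We have $w_2-w_1\le1$ by (2), so (B) gives $w_n\le w_1+n/m$. ∎

**Corollary 4.4.** *For admissible weights and $0<k<n$ put*
$$\delta_k=\frac kn\sum_{i=1}^nw_i-\sum_{i=1}^kw_i=\frac1n\sum_{i\le k<l}(w_l-w_i).$$
*Then $\delta_k\le k(n-k)/2+(n-k)/n$. The last term may be omitted unless $D\sim nR$ for some $R\in C(L)$. In case (3) of Theorem 4.2, $\delta_k\le k(n-k)/m$.*

The order of a torsor divides the degree of every rational divisor on it. So for the covering in Theorem 3.1 we have, in all cases,
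$$\delta_k\le(\theta-1)\,k(n-k)/2.\tag{4.2}$$

## 5. Reduction

### 5.1. Normed lattices

In this subsection $V$ is any $K$-vector space of dimension $n$. We are given an $\mathcal O_K$-lattice $M\subset V$, and a Euclidean or Hermitian norm on $V\otimes K_v$ for each $v\mid\infty$. At finite places we use the norm with unit ball $M_v$.

A subspace $W$ of dimension $k$, with Plücker vector $\mathbf p\in\wedge^kV$, has height and normalised height
$$h(W)=\prod_v\|\mathbf p\|_v^{d_v/d},\qquad\bar h(W)=h(W)/h(V)^{k/n}.$$
Here $d=[K:\mathbb Q]$ and $d_v$ is the local degree. A basis is *nearly orthonormal* if, at each infinite place, it differs from an orthonormal basis by a matrix in a fixed compact subset of $\mathrm{GL}_n$.

**Lemma 5.1.** *There are independent $f_1,\dots,f_n\in M$, with $\lambda_i=\max_{v\mid\infty}\|f_i\|_v$ non-decreasing, such that:*

1. *$\prod\lambda_i\asymp h(V)$, the $f_i$ span a submodule of bounded index, and $(f_i/\lambda_i)$ is nearly orthonormal;*
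2. *$h(W)\gg\lambda_1\cdots\lambda_k$ for all $W$ of dimension $k$;*
3. *if $M$ is free, it has a basis obtained from $(f_i)$ by one of finitely many matrices. These may be taken triangular if $K$ has class number one.*

*Proof.* Minkowski's second theorem over $K$ [BV, Theorem 3] gives $f_i$ with $\prod\lambda_i\ll h(V)$. If $e$ is the index of their span, then
$$e^{1/d}h(V)=\prod_{v\mid\infty}\|f_1\wedge\dots\wedge f_n\|_v^{d_v/d}.$$
Each norm on the right is at most $\prod\lambda_i$, and (1) follows. For (2), apply the product formula to a non-zero coordinate of $\mathbf p$ in the basis $(f_i)$. For (3), only finitely many lattices contain $\mathcal O_K^n$ with bounded index. ∎

Call $M$ *balanced* if all the $\lambda_i$ are $\asymp h(V)^{1/n}$. A subspace is *compatible* with a partial flag if it is comparable under inclusion with each member of the flag.

**Lemma 5.2.** *Suppose that $\bar h\asymp1$ on the members of a partial flag, and that $\bar h\gg1$ on all compatible subspaces. Then $M$ is balanced.*

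*Proof.* Scale the norms so that $h(V)=1$, and include $0$ and $V$ in the flag. Let $W$ be the largest member not containing $f_1$. Then $W+Kf_1$ is compatible, so $1\ll h(W+Kf_1)\le h(W)\lambda_1\ll\lambda_1$. ∎

Let $B$ be a cube in a real vector space, and write $|J|$ for the side of a subcube $J$. Call a family of functions $\psi:B\to\mathbb R_{\ge0}$ *good* if for each $\eta>0$ there is $c>0$ with the following property. For every $\psi$ in the family, and all cubes $J'\subset J\subset B$ with $|J'|\ge\eta|J|$, there is a cube $J''\subset J'$ with
$$|J''|\ge c|J|,\qquad\inf_{J''}\psi\ge c\sup_J\psi .$$
By rescaling and compactness, the absolute values of polynomials of bounded degree form a good family. Applying the definition to one factor at a time shows that products of a bounded number of good functions are good. It also shows that $\sup_J\prod\psi_i\asymp\prod\sup_J\psi_i$.

The next lemma is a form of Margulis's argument; compare [KM, Theorem 4.1].

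**Lemma 5.3.** *Let $(\psi_W)$ be a good family indexed by the non-zero proper subspaces of $V$, with $\sup_B\psi_W\gg1$. Let $0<\epsilon\le|B|$. Then there are a cube $J\subset B$ with $\epsilon\ll|J|\le\epsilon$, and a partial flag, such that $\sup_J\psi_W\asymp1$ on the flag and $\sup_J\psi_W\gg1$ for compatible $W$. The same holds simultaneously for two vector spaces.*

*Proof.* Suppose we have a flag and a cube $J$ with $|J|\gg\epsilon$, such that $\psi_W\asymp1$ throughout $J$ for $W$ in the flag, and $\sup_J\psi_W\ge c_0\gg1$ for all other compatible $W$. We start with the empty flag and $J=B$.

Repeatedly replace $J$ by a subcube of half the side. Stop as soon as $|J|\le\epsilon$, or some compatible $W_0$ outside the flag has $\sup_J\psi_{W_0}<c_0$. By goodness, we still have $\sup_J\psi_W\gg1$ for all compatible $W$.

In the first case we are done. In the second, pass to a subcube of comparable side on which $\psi_{W_0}\asymp1$, and add $W_0$ to the flag. The hypotheses then hold with a smaller $c_0$. Flags have bounded length, so the process ends after a bounded number of rounds. For two spaces, keep one flag in each. ∎

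### 5.2. The norm attached to an arc

We return to $V=\mathcal L(D)$. Fix an infinite place $v$ and a non-zero $\mathbf v\in\wedge^nV$.

Write $E$ as $y^2=x^3-\frac{c_4}{48}x-\frac{c_6}{864}$. The set $\pi(C(K_v))$ is a coset of $nE(K_v)$. It therefore contains a connected component of $E(K_v)$, and hence a point $\pi(Q_0)$ of order $2$. For real $t$ put $Q(t)=Q_0+\exp(t)$, where the exponential map of $E$ is normalised by $\omega$.

The coordinates $(\xi,\zeta)$ of $-\pi(Q(t))$ satisfy
$$\dot\xi=-2n\zeta,\qquad\dot\zeta=-n(3\xi^2-c_4/48),\qquad|\xi(0)|\le H^2,\quad\zeta(0)=0.$$
Rescaling by $H$ shows that $\xi\ll H^2$ and $\zeta\ll H^3$ on $B=[0,c/H]$, for a small constant $c>0$.

Take $Q(t)$ as origin and move $(\xi,\zeta)$ to $(0,0)$. This identifies $(C,\omega,[D])$ with $\Phi_{a(t)}$, where
$$a(t)=(0,\ 3\xi,\ 2\zeta,\ 3\xi^2-c_4/48),\qquad a_i(t)\ll H^i.\tag{5.1}$$

Let $\mathcal A=\{a\in\mathbb C^4:|a_i|\le1\}$. For $a\in\mathcal A$ the point $O$ is smooth on the possibly singular curve $\mathcal C_a$, with local coordinate $z=\int_O\omega$. The functions $z^{n-1}e_j=\pm z^{n-1-j}+\cdots$ depend holomorphically on $(a,z)$. By compactness there is $r>0$ such that they are holomorphic, with non-vanishing Wronskian, near $\mathcal A\times\{|z|\le r\}$.

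For an interval $J\subset B$ with left endpoint $t$, put $T_J=r/|J|$. Let $\mathbf e_J$ be the basis $(e_j/T_J^j)$ of $V\otimes K_v$ coming from $\Phi_{a(t)}$, and let $\|\cdot\|_J$ be the norm making it orthonormal. After decreasing $c$, (3.1) and (5.1) give:
$$\mathbf e_J\text{ and }T_J\omega\text{ define a model }\Phi_a\text{ with }a\in\mathcal A.\tag{5.2}$$
The coefficients of $\Omega$ and $F$ are polynomials in $a$. So, with respect to $\omega$, the basis $\mathbf e_J$ has size $\ll1/|J|$.

For non-zero decomposable $\mathbf p\in\wedge^k(V\otimes K_v)$ define
$$\varphi_{\mathbf p}(t)=\frac{|\mathrm{Wr}(\mathbf p)|}{|\mathrm{Wr}(\mathbf v)|^{k/n}}\big(Q(t)\big),$$
where the Wronskians are formed with the derivation $f\mapsto df/\omega$. The ratio does not depend on the local trivialisation of $\mathcal O(D)$.

**Lemma 5.4.** *The functions $\varphi_{\mathbf p}$ form a good family on $B$, and*
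$$\|\mathbf p\|_J\big/\|\mathbf v\|_J^{k/n}\asymp|J|^{-k(n-k)/2}\sup_J\varphi_{\mathbf p}.$$

*Proof.* Replacing $\omega$ by $T_J\omega$ multiplies $\varphi_{\mathbf p}$ by $T_J$ to the power
$$\frac kn\binom n2-\binom k2=\frac{k(n-k)}2,$$
and turns $J$ into the segment $0\le z\le r$. By (5.2) it therefore suffices to work with $\Phi_a$ for $a\in\mathcal A$, with $\mathbf p$ and $\mathbf v$ of norm one.

Then $|\mathrm{Wr}(\mathbf v)|\asymp1$, while $\mathrm{Wr}(\mathbf p)$ and its derivative are bounded. The Wronskian of linearly independent holomorphic functions cannot vanish on an interval. By compactness, the supremum of $|\mathrm{Wr}(\mathbf p)|$ on any subinterval of length at least $\eta r$ is bounded below in terms of $\eta$. The bound on the derivative gives a smaller interval, of length bounded below, on which $|\mathrm{Wr}(\mathbf p)|$ is at least half this supremum. Both assertions follow. ∎

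### 5.3. The bound on the size

Let $M$ be the lattice of Proposition 3.4, and put $T=H^\theta$. Each interval $J\subset B$ gives norms at all infinite places, and hence normalised heights $\bar h_J$. For $W\subset V$ of dimension $k$ put
$$\psi_W(t)=T^{k(n-k)/2}\prod_{v\mid\infty}\varphi_{\mathbf p,v}(t)^{d_v/d}\prod_{v\nmid\infty}\big(\|\mathbf p\|_v/\|\mathbf v\|_v^{k/n}\big)^{d_v/d}.$$
By Lemma 5.4 this is a good family, and
$$\bar h_J(W)\asymp(T|J|)^{-k(n-k)/2}\sup_J\psi_W.\tag{5.3}$$

Apply Lemma 5.1 to the norms attached to $J=B$. The basis $(f_i/\lambda_i)$ has size $\ll H$ at each infinite place. By (2.3), in the basis $(f_i)$ we have
$$|\Omega_{ij}^{kl}|_v\ll H\,\frac{\lambda_i\lambda_j}{\lambda_k\lambda_l}\qquad\text{for all }v\mid\infty.$$
These coefficients lie in $K$ and have bounded denominators. So $\Omega_{ij}^{kl}\ne0$ implies $\lambda_k\lambda_l\le c_1H\lambda_i\lambda_j$, for a constant $c_1>1$. In other words, the weights
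$$w_i=\log\lambda_i/\log(c_1H)$$
are admissible. For $n=2$ the same argument applies to $F$.

Lemma 5.1(2) and (4.2) now give
$$\bar h_B(W)\gg(c_1H)^{-\delta_k}\gg H^{-(\theta-1)k(n-k)/2}.$$
Since $T|B|\asymp H^{\theta-1}$, it follows from (5.3) that $\sup_B\psi_W\gg1$.

Apply Lemma 5.3 with $\epsilon=\min(|B|,1/T)$. By (5.3) and Lemma 5.2, we obtain an interval $J$ with $|J|\asymp1/T$ for which $M$ is balanced. By Lemma 5.1, $M$ has a basis $\mathbf x$ such that
$$\mathbf x=\lambda\,g_v\,\mathbf e_J\quad\text{at each }v\mid\infty,\tag{5.4}$$
with $\lambda>0$ and $g_v$ in a fixed compact subset of $\mathrm{GL}_n(K_v)$. This basis has size $\ll T$, as required.

We deduce Theorem 3.1(1). For $n=3$ it follows from Lemma 2.4. For $n=2$ we use
$$(u')^2=(u^2-a_1u-a_2)^2-4(a_3u+a_4).$$
By (5.1), in the basis $\mathbf e_J=(1,u/T_J)$ this reads $F=\alpha_v^2+O(H^3/T)$, where $\alpha_v$ is a quadratic form over $K_v$ with coefficients $O(T)$. By (5.4) the same is true in the basis $\mathbf x$.

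Choose an integral form $\alpha$, in the class modulo $2$ given by Proposition 3.4, within bounded distance of $\alpha_v$ at every infinite place. Since $\theta\ge2$ when $n=2$, the integral form $\beta=(F-\alpha^2)/4$ has coefficients $O(T)$. ∎

### 5.4. The quadrics

Let $n\ge4$. Given a basis $f_1,\dots,f_n$ of $V$, put $\Lambda=\langle f_1,f_2,f_3\rangle$ and $U=V/\Lambda$.

**Lemma 5.5.** *Let $(\mathcal C,\omega)$ be a model on which $f_1,f_2,f_3$ have no common zero. There is an exact sequence, compatible with base change,*
$$0\to U^*\xrightarrow{\ \kappa\ }I\to S^2U\to0.\tag{5.5}$$
*Replacing $\omega$ by $T\omega$ divides $\kappa$ by $T$.*

*Proof.* The Koszul complex
$$0\to\mathcal O(-1)\to\wedge^2\Lambda\otimes\mathcal O\to\Lambda\otimes\mathcal O(1)\to\mathcal O(2)\to0$$
is exact on $\mathcal C$. Duality, using $\omega$, identifies the map on $H^1$ induced by the first arrow with the restriction $V^*\to\Lambda^*$. This is surjective with kernel $U^*$. Hence $\Lambda V=(\Lambda\otimes V)/\wedge^2\Lambda$ maps onto $H^0(\mathcal O(2))$ with kernel $U^*$. Thus $I\cap\Lambda V\cong U^*$ and $I+\Lambda V=S^2V$. ∎

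Over a normal base, let $(f_i)=g\mathbf x$ with $g\in\mathrm{SL}_n$. Vanishing of $f_1,f_2,f_3$ at a given point imposes three conditions on $g$. So the hypothesis of Lemma 5.5 fails only in codimension at least $2$ in each fibre.

It follows that $\kappa$ is a regular function of $g$. The generator $\mathbf p_0$ of $\wedge^NI$ defined by (5.5) is an invertible function of $g$, and so is independent of $g$. Thus $\mathbf p_0$ is an $\mathrm{SL}_n$-covariant of the model, and $I$ is free when the base is $\mathcal O_K$.

*Proof of Theorem 3.1(2).* Take the basis $\mathbf x$ of (5.4), and replace $T$ by the comparable number $T_J$. Put
$$f_i=x_i+\sum_{j\ge4}t_{ij}x_j\quad(i\le3),\qquad f_j=x_j\quad(j\ge4).$$
The bad locus again has codimension at least $2$ in each fibre, so $\kappa=\kappa_t$ is a polynomial in $t=(t_{ij})$.

By (5.2) and (5.4), at each infinite place the model with differential $T\omega$ belongs to a fixed compact part of the algebraic family $g\Phi_a$. Hence $\kappa_t$ has bounded degree.

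For any tuple of such models, one for each infinite place, some real $t$ lies outside all the bad loci. This persists for nearby tuples and nearby $t$. By compactness there is a bounded real cube $B'$, with $|B'|\gg1$, such that for $t\in B'$ and $v\mid\infty$ the sequence (5.5) has a splitting $\sigma$ with
$$\|\kappa_t(\xi)+\sigma(\eta)\|_v\asymp T\|\xi\|_v+\|\eta\|_v.\tag{5.6}$$
Here the norms are the standard coordinate norms.

Define a second norm on $S^2V\otimes K_v$ by
$$|q|_t^2=T^{-2}\|q\|_v^2+\|q\bmod\Lambda\|_v^2.$$
Then
$$|\kappa_t(\xi)+\sigma(\eta)|_t\asymp\|\xi\|_v+\|\eta\|_v.\tag{5.7}$$
Let $h$ and $h_t$ be the heights on the lattice $I$ for these two systems of norms. Using $\mathbf p_0$ we find
$$h(I)\asymp T^{n-3},\qquad h_t(I)\asymp1.\tag{5.8}$$

Let $W\subset I\otimes K$ have dimension $k$ and Plücker vector $\mathbf p$. Let $s$ be the dimension of $W\cap\kappa_t(U^*)$ for generic $t$. In the filtration of $\wedge^kI$ induced by (5.5), $\mathbf p$ has a non-zero leading term
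$$\ell(t)\in\wedge^sU^*\otimes\wedge^{k-s}S^2U.$$
Since $\ell$ is regular outside codimension $2$, it is a polynomial. For the same reason, its coefficients have absolute value at most $\|\mathbf p\|_v$ at each finite place.

Its degree is bounded, by Cramer's rule. Indeed $(\wedge^s\kappa_t\otimes1)\ell(t)$ is a component of $\mathbf p$ written in the basis $(f_i)$, and so has bounded degree.

Choose a rational point $t\in B'$, of bounded denominator, with $\ell(t)\ne0$. The product formula, with (5.6) and (5.7), gives
$$h(W)\gg T^s,\qquad\sup_{t\in B'}h_t(W)\gg1.\tag{5.9}$$

Let $\lambda_1,\dots,\lambda_N$ be as in Lemma 5.1, for $I$ with its standard norms. Then $\prod\lambda_i\asymp T^{n-3}$. A hyperplane $W$ has $s\ge n-4$, so $\lambda_1\cdots\lambda_{N-1}\gg T^{n-4}$, and hence $\lambda_N\ll T$. Lemma 5.1(3) gives the required basis.

Its exterior product has norm $\asymp T^{n-3}$ at each infinite place, and so differs from $\mathbf p_0$ by a bounded unit. We may absorb this unit into $q_1$. ∎

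*Proof of Theorem 3.1(3).* Give $V$ the norms $\|\cdot\|_t$ for which $Tf_1,Tf_2,Tf_3,x_4,\dots,x_n$ is orthonormal. Then $h_t(V)=T^{-3}$, and the induced norm on $S^2V$ is $\ll|\cdot|_t$.

A subspace $W\subset V$ of dimension $k$ meets the generic $\Lambda$ in dimension $s=\max(0,k-n+3)\le3k/n$. So some Plücker coordinate of $W$ in the basis $(f_i)$, involving only $s$ of $f_1,f_2,f_3$, is a non-zero polynomial in $t$. Evaluating it at a rational point as before gives
$$\sup_{t\in B'}\bar h_t(W)\gg T^{3k/n-s}\ge1 .$$

For subspaces $W$ of $V$ or of $I\otimes K$, the function $h_t(W)^{2d}$ is a polynomial in $t$ of bounded degree. In view of (5.8) and (5.9), we may apply Lemma 5.3 to the two spaces together, with the functions $\bar h_t$ on $V$ and $h_t$ on $I\otimes K$. Take $\epsilon$ so small that the norms vary by at most a factor $2$ on cubes of side $\epsilon$.

By Lemma 5.2 there is a $t$ for which both $M$ and $I$ are balanced. So $M$ has a basis $(y_i)$ with $(T^{3/n}y_i)$ nearly orthonormal, and $I$ has a basis with $|q_i|_t\ll1$. In the coordinates $y_i$, these quadrics have coefficients $O(T^{6/n})$. ∎

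## 6. Examples

We prove Theorem 3.2 using the curves
$$E_b:\ y^2+y=x^3-bx,\qquad P_0=(0,0),\qquad\Delta=(4b-3)(16b^2+12b+9).$$
The factors of $\Delta$ have degree at most $2$, and $\Delta=37$ when $b=1$. So the usual sieve gives infinitely many positive integers $b$ for which $\Delta$ is squarefree. We use only these, and put $\tau=b^{1/4}\asymp H$.

Let $C$ be the covering with $D=(n-1)O+P_0$, with the basis $(e_j)$ of Section 3.2. For the trivial covering use instead the basis $1,x,y,x^2,xy,\dots$, indexed by the pole orders $j=0,2,3,\dots,n$. In either case, as $b\to\infty$, the model given by $\mathbf y=(e_j/\tau^j)$ and $\tau\omega$ converges to the corresponding model of the smooth curve
$$E_\infty:\ y^2=x^3-x,\qquad P_0=(0,0).$$
The coefficients of $\Omega$, or of $F$, converge as well.

To see that $C$ is non-trivial for large $b$, we use local heights [Si, Chapter VI]. Since $\Delta$ is squarefree, every rational point has non-singular reduction everywhere. So the finite local heights of a point $R\ne O$ sum to at least $\frac1{12}\log\Delta$, with equality for $P_0$. By the convergence above, the archimedean local height is uniformly bounded below, and is bounded at $P_0$. Thus $\hat h(R)\ge\hat h(P_0)-O(1)$, while $\hat h(P_0)\to\infty$. This excludes $P_0=nR$.

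The following uniqueness statement is of a kind studied for $n\le4$ by Sadek [Sa].

**Lemma 6.1.** *For either covering, the coordinates of any model over $\mathbb Z$ of discriminant $\Delta$ form, up to a common scalar, a basis of $\bigoplus\mathbb Ze_j$.*

*Proof.* The differential of such a model $\mathcal C$ is $\pm\omega$. The Weierstrass model $\mathcal E$ is regular with integral fibres, and $\omega$ generates its dualising sheaf. So $\omega$ vanishes along every exceptional divisor over $\mathcal E$.

The dualising sheaf of the normalisation of $\mathcal C$ is $\mathfrak c\,\omega$, where $\mathfrak c$ is the conductor. Hence $\omega$ vanishes along no fibre component of the normalisation. Above a prime $p$, the only possible component is therefore the one defining the same valuation $\nu_p$ as the fibre of $\mathcal E$. The order of $\omega$ there is zero, so $\mathfrak c$ is trivial there. Thus the fibre of $\mathcal C$ at $p$ is integral, with valuation $\nu_p$.

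The coordinates are linearly independent on this fibre, so $\nu_p(\sum c_ix_i)-\min v_p(c_i)$ is constant. The same is true of the $e_j$. The two lattices are therefore proportional at every prime. ∎

*Proof of Theorem 3.2(1) and (2).* Let $\mathbf x$ be a basis of $\bigoplus\mathbb Ze_j$ of size $s$, and put $\rho=\max(1,s/\tau)$. Choose a real basis $(f_i)$ that is orthonormal for the inner product defined by $\mathbf y$ and orthogonal for that defined by $\mathbf x$. Let $\mu_1\le\dots\le\mu_n$ be its lengths for the latter.

The vector $e_0$ has $\mathbf y$-length $1$ and $\mathbf x$-length at least $1$, so $\mu_n\ge1$. Also $(\prod\mu_i)^{1/n}=\tau^{-\sigma}$, where $\sigma$ is the mean of the indices $j$. Hence
$$\tau^\sigma\le\mu_n\Big/\Big(\prod\mu_i\Big)^{1/n}.\tag{6.1}$$

It suffices to prove the bounds along some subsequence of any given sequence of such models with $b\to\infty$. We may therefore assume that the orthogonal matrix relating $(f_i)$ to $\mathbf y$ converges.

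By (2.3), the coefficients for the basis $(f_i)$ and the differential $\tau\omega$ satisfy
$$|\Omega_{ij}^{kl}|\ll\rho\,\frac{\mu_i\mu_j}{\mu_k\mu_l}.$$
Those with non-zero limit are eventually bounded away from zero. So there is a constant $c_2>1$ such that, for large $b$, the weights $\log\mu_i/\log(c_2\rho)$ are admissible for the limiting basis on $E_\infty$. The same holds for $n=2$, using $F$.

Apply Corollary 4.4 with $L=\mathbb R$ and $k=n-1$. Together with (6.1) it gives
$$\tau^\sigma\ll\rho^\gamma,\qquad\gamma=\frac{n-1}2+\frac1n .$$
The point $P_0$ lies on the bounded component of $E_\infty(\mathbb R)$. So for even $n$ it is not in $nE_\infty(\mathbb R)$, and for the covering $C$ we may then take $\gamma=(n-1)/2$.

We conclude that $s\gg\tau^{1+\sigma/\gamma}$. Finally, $\sigma=(n-1)/2$ for $C$, and $\sigma=(n^2+n-2)/(2n)$ for the trivial covering. These values give the stated exponents. ∎

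*Proof of Theorem 3.2(3).* Consider the covariant $\mathbf p_0$ of the limiting model. The line it spans is fixed by the Heisenberg group, which acts irreducibly on $V\otimes\mathbb C$. By Kempf [Ke], the stabiliser of an unstable line lies in a proper parabolic subgroup. So some homogeneous $\mathrm{SL}_n$-invariant of positive degree is non-zero at $\mathbf p_0$.

For large $b$, the $\mathrm{SL}_n(\mathbb C)$-orbit of the covariant attached to $(\mathbf y,\tau\omega)$ is therefore uniformly bounded away from zero. Returning to $\omega$ multiplies the covariant by $\tau^{n-3}$. So in any coordinates a basis of $I$ satisfies
$$\prod_{i=1}^N\|q_i\|\gg\|q_1\wedge\dots\wedge q_N\|\gg H^{n-3}.$$
Since $(n-3)/N=2/n$, the result follows. ∎

## References

[BV] E. Bombieri and J. Vaaler, On Siegel's lemma, *Invent. Math.* **73** (1983), 11–32.

[CFS] J. E. Cremona, T. A. Fisher and M. Stoll, Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves, *Algebra Number Theory* **4** (2010), 763–820.

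[El] N. D. Elkies, Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction, in *Algorithmic number theory (ANTS-IV)*, Lecture Notes in Comput. Sci. **1838**, Springer, 2000, 33–63.

[FO] B. L. Feigin and A. V. Odesskii, Sklyanin's elliptic algebras, *Funct. Anal. Appl.* **23** (1989), 207–214.

[Fi1] T. A. Fisher, The invariants of a genus one curve, *Proc. Lond. Math. Soc.* (3) **97** (2008), 753–782.

[Fi2] T. A. Fisher, Some bounds on the coefficients of covering curves, *Enseign. Math.* **58** (2012), 99–124.

[Fi3] T. A. Fisher, Minimisation and reduction of 5-coverings of elliptic curves, *Algebra Number Theory* **7** (2013), 1179–1205.

[Fi4] T. A. Fisher, A formula for the Jacobian of a genus one curve of arbitrary degree, *Algebra Number Theory* **12** (2018), 2123–2150.

[Ke] G. R. Kempf, Instability in invariant theory, *Ann. of Math.* **108** (1978), 299–316.

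[KM] D. Y. Kleinbock and G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, *Ann. of Math.* **148** (1998), 339–360.

[Ra] L. Radičević, Capitulation discriminants of genus one curves, arXiv:2212.00838.

[Sa] M. Sadek, Counting models of genus one curves, arXiv:1002.0467.

[Si] J. H. Silverman, *Advanced topics in the arithmetic of elliptic curves*, Graduate Texts in Mathematics **151**, Springer, 1994.
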